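# A short proof of the Minsky–Weiss theorem on transverse measured foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsky and Weiss determined which relative cohomology classes are represented by measured foliations transverse to a given oriented measured foliation of a surface. We prove their theorem with one application of the Hahn–Banach theorem. The method is Schwartzman's for nonsingular flows; the new point is that the singularities cost only one extra test function. We also give a short proof of their parametrization of the translation surfaces with a given vertical foliation.

## 1. Statements and earlier work

Let $S$ be a closed connected oriented surface, $\Sigma\subset S$ a nonempty finite set, and $M=S\setminus\Sigma$. Homology and cohomology have real coefficients.

A *foliation on $(S,\Sigma)$* is an oriented foliation $\mathcal F$ of $M$ with a saddle at each point of $\Sigma$. This means that there are a chart $z$ centred at the point and an integer $n\ge1$ such that, writing
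$$x+iy=z^n,$$
the leaves are the curves $x=\text{const}$, oriented by increasing $y$. The integers $n$ form the *type* of $\mathcal F$.

A *transverse measure* $\mu$ assigns a finite nonnegative Borel measure to each compact transverse arc in $M$, compatibly with restriction and with sliding along leaves. Atoms are allowed, so closed leaves and saddle connections give examples. Each $\mu$ has a class $[\mu]\in H_1(S,\Sigma)$, recalled in §2.

A *measured foliation* is a foliation with a transverse measure that has full support and no atoms. Integrating this measure with signs gives a class in $H^1(S,\Sigma)$, which the measured foliation is said to *represent*.

**Theorem A** (Minsky–Weiss [MW, Theorem 1.1]). *Let $\mathcal F$ be a measured foliation on $(S,\Sigma)$ and let $b\in H^1(S,\Sigma)$. The following are equivalent.*

1. *There is a measured foliation $\mathcal G$ on $(S,\Sigma)$, everywhere transverse to $\mathcal F$ and of the same type, that represents $b$.*
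2. *Possibly after replacing $b$ by $-b$, we have $b\cdot[\mu]>0$ for every nonzero transverse measure $\mu$ on $\mathcal F$.*

Their refinement [MW, Theorem 1.2] is stated and proved in §5 as Theorem B.

### Earlier proofs

The simplest proof of the full statement that I know is the original one [MW, §§2.3–2.6 and §3]. It follows an argument of Thurston for laminations [Th]; see also Bonahon [Bo]. It splits $\mathcal F$ into minimal components and cylinders and builds a shrinking sequence of adapted transversals, each with a cell decomposition. Edges parallel to saddle connections are treated separately. A limit of counting measures shows that the other edges eventually have positive height, and the surface is then assembled from rectangles and parallelograms. Calderon and Farre [CF] extended the parametrization to quadratic differentials, using their theory of shear-shape cocycles.

Without singularities, the analogue of Theorem A is due to Schwartzman [Sc] and was greatly generalized by Sullivan [Su]. Both use the Hahn–Banach theorem. Their results do not apply to a vector field with zeros: a point mass at a zero is invariant and null-homologous, so no class is positive on all invariant measures.

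Farber, Kappeler, Latschev and Zehnder [FKLZ] and Latschev [La] adapted the method to such fields using Conley theory. The closest result is Latschev's. It uses isolating blocks, a separation argument for each neighbourhood of the zero set, and an infinite sum of forms. It concerns absolute cohomology, and prescribes neither the relative periods nor the local model at the zeros.

### What is new

We use a vector field that reaches the singularities at unit speed instead of vanishing there. We then add to Schwartzman's test functions a single function, equal to $y$ near $\Sigma$. This function both excludes point masses at $\Sigma$ and gives $\mathcal G$ the right singularities.

The proof, in §§2–3, needs no decomposition of the surface, return maps, limiting procedure or case distinctions. It uses no result from the papers above. Besides calculus and de Rham's theorem, it relies on two textbook facts.

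* **Hahn–Banach** [R1, Theorem 3.4]. If $A,P$ are disjoint nonempty convex subsets of a real normed space and $P$ is open, there are a continuous linear functional $\Lambda$ and $\gamma\in\mathbb R$ with $\Lambda\le\gamma$ on $A$ and $\Lambda>\gamma$ on $P$.
* **Riesz** [R2, Theorem 2.14]. A positive linear functional on $C(S)$ is integration against a finite Borel measure.

The proof never uses the given measure on $\mathcal F$. So Theorem A holds for every foliation on $(S,\Sigma)$, including those with spiralling leaves or exceptional minimal sets.

In §§2–3, foliations and charts are smooth, as is customary. In §4 we check that the same proof works for topological foliations.

## 2. Transverse measures

After rescaling the saddle charts, we may assume that they contain disjoint closed discs $\{|x|\le1,\ |y|\le1\}$. Call the interiors *model discs*. Using a partition of unity, choose a nowhere zero smooth vector field $X$ on $M$, positively tangent to $\mathcal F$, with
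$$Xy=1\quad\text{on the punctured model discs.}$$

A *flow box* is a chart $I\times J$ in $M$, with coordinates $(s,t)$, in which $X=\partial_t$. Changes of coordinates are locally of the form $(s,t)\mapsto(h(s),t+\tau(s))$, and such a map sends $\mu\otimes dt$ to $h_*\mu\otimes dt$. So transverse measures $\mu$ correspond bijectively to locally finite measures $\hat\mu$ on $M$ that have the form $\mu\otimes dt$ in every flow box.

**Lemma 1.**

(a) *Let $m$ be a finite measure on $M$ with $\int Xf\,dm=0$ for all $f\in C_c^\infty(M)$. Then $m=\hat\mu$ for a transverse measure $\mu$.*

(b) *Let $\mu$ be a transverse measure. Then $\hat\mu$ is finite. If $f\in C(S)$ vanishes on $\Sigma$ and is smooth on $M$, with $Xf$ bounded below, then $\int_M Xf\,d\hat\mu=0$.*

*Proof.* (a) In a flow box $I\times J$, fix $w\in C_c^\infty(J)$ with $w\ge0$ and $\int w=1$. Define $\mu$ on $I$ by $\int u\,d\mu=\int u(s)w(t)\,dm$. For $v\in C_c^\infty(J)$, we have $v-(\int v)w=V'$ with $V\in C_c^\infty(J)$. The hypothesis for $f=u(s)V(t)$, where $u\in C_c^\infty(I)$, gives
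$$\int u(s)v(t)\,dm=\int u\,d\mu\int v\,dt .$$
Hence $m=\mu\otimes dt$ in the box.

(b) Each leaf of a punctured model disc is an arc, traversed in time at most $2$, that crosses one of the $2n$ compact transversals $\{|x|\le1,\ y=\pm\frac12\}$. So the punctured model discs have finite $\hat\mu$-measure. The rest of $M$ is compact, so $\hat\mu$ is finite.

Cover $S$ by the model discs and finitely many flow boxes, and take a subordinate smooth partition of unity $(\rho_i)$. Each $\rho_i$ is locally constant near $\Sigma$, so $X(\rho_if)$ is still bounded below. We may therefore assume that $f$ has compact support in one set $U$ of the cover. Each leaf of $U\setminus\Sigma$ is an arc whose ends approach $\partial U$ or $\Sigma$, so $f$ tends to $0$ at both ends. Thus $\int Xf\,dt=0$ on each such leaf, and Fubini's theorem finishes the proof. ∎

Every $b\in H^1(S,\Sigma)=H^1_c(M)$ is represented by a smooth closed 1-form $\beta_0$ vanishing near $\Sigma$. This form is unique up to adding $df$ with $f\in C_c^\infty(M)$. The class $[\mu]\in H_1(S,\Sigma)$ is given by integrating along the leaves and then against $\mu$:
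$$b\cdot[\mu]=\int_M\beta_0(X)\,d\hat\mu. \tag{$*$}$$
By Lemma 1(b), this does not depend on $\beta_0$. It is the usual Ruelle–Sullivan class [RS], which [MW, §§2.5–2.6] writes as a weighted sum of leaf segments. For a unit atom on a closed leaf or saddle connection, $(*)$ is the period of $b$ along that leaf.

## 3. Proof of Theorem A

**(2) ⇒ (1).** Changing the sign of $b$ only reverses the orientation of $\mathcal G$, so assume $b\cdot[\mu]>0$ for all $\mu\ne0$. Let $\beta_0$ represent $b$ and vanish near $\Sigma$. Choose $\psi\in C^\infty(S)$ equal to $y$ near each point of $\Sigma$, and put
$$E=C_c^\infty(M)+\mathbb R\psi .$$
Each $f\in E$ equals $cy$ near $\Sigma$ for some constant $c$. So $f$ vanishes on $\Sigma$, and $Xf$ extends continuously to $S$ with value $c$ on $\Sigma$. Therefore
$$A=\{\beta_0(X)+Xf: f\in E\}$$
is an affine subspace of $C(S)$.

*Claim: $A$ contains a strictly positive function.*

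Suppose not. Separate $A$ from the open convex cone $P$ of strictly positive functions, obtaining $\Lambda\neq0$ and $\gamma$. Since $P$ is a cone, $\gamma\le0$ and $\Lambda\ge0$ on $P$. So $\Lambda$ is integration against a nonzero finite measure $m$ on $S$, and $\Lambda\le0$ on $A$. A linear functional that is bounded above on a vector space vanishes on it. Hence
$$\int_S Xf\,dm=0\quad\text{for all } f\in E,\qquad\text{and}\qquad\int_S\beta_0(X)\,dm\le0 .$$

By Lemma 1(a), $m|_M=\hat\mu$ for a transverse measure $\mu$. Now take $f=\psi$. Since $X\psi=1$ on $\Sigma$, Lemma 1(b) gives
$$0=\int_S X\psi\,dm=m(\Sigma)+\int_M X\psi\,d\hat\mu=m(\Sigma).$$
Thus $m=\hat\mu$. So $\mu\ne0$, and $b\cdot[\mu]\le0$ by $(*)$. This contradicts (2) and proves the claim.

Choose $f\in E$ as in the claim and put $\beta=\beta_0+df$. This closed form represents $b$, because $f$ vanishes on $\Sigma$. Since $\beta(X)>0$, it defines a measured foliation $\mathcal G$ transverse to $\mathcal F$ on $M$. Near each point of $\Sigma$ we have $\beta=c\,dy$ with $c=\beta(X)>0$. There $\mathcal F$ and $\mathcal G$ are the vertical and horizontal foliations of $z^n$. So they have the same type and are transverse at the singularities too.

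**(1) ⇒ (2).** The measured foliation $\mathcal G$ is given by a closed form $\beta$ on $M$, which near each point of $\Sigma$ has a primitive continuous at that point. Since $M$ is connected, we may assume $\beta(X)>0$ after changing the sign of $b$. The forms $\beta$ and $\beta_0$ have the same relative periods. So $\beta=\beta_0+df$, where $f$ is continuous on $S$ and zero on $\Sigma$. As $Xf>-\beta_0(X)$ is bounded below, Lemma 1(b) gives
$$b\cdot[\mu]=\int_M\beta(X)\,d\hat\mu>0$$
for every $\mu\ne0$. ∎

## 4. Topological foliations

The proof differentiates only along leaves, so it also applies when $\mathcal F$ and its saddle charts are merely topological. Here are the details.

*Time along leaves.* Cover $S$ by slightly enlarged model discs and finitely many foliation charts that miss the model discs. Let $y_i$ be the coordinate increasing along leaves in the $i$-th chart. Take a subordinate continuous partition of unity $(\chi_i)$, and give the leaves the Stieltjes measure $dt=\sum\chi_i\,dy_i$. Its integral from a local transversal is continuous, and strictly increasing along leaves. This gives flow boxes as in §2, with $h$ and $\tau$ continuous. So $X=\partial_t$ is well defined, and $Xy=1$ on the punctured model discs.

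*Functions and forms.* Call a continuous function $f$ "smooth" if $Xf$ exists and is continuous on $M$. These functions include the test functions $u(s)V(t)$ of Lemma 1, and so provide partitions of unity $(\rho_i)$ and the function $\psi$. A closed form now means a family of local primitives whose differences are locally constant.

To obtain $\beta_0$, take continuous local primitives $u_i$ representing $b$ on the cover used in Lemma 1(b), normalized to vanish on $\Sigma$. Replace $u_i$ by $\sum_j\rho_j(u_i-u_j)$. The new primitives are "smooth" and vanish near $\Sigma$. They differ from the old ones by the global function $\sum_j\rho_ju_j$, which vanishes on $\Sigma$, so they still represent $b$.

*The two implications.* Lemma 1 and the proof of (2) ⇒ (1) now apply word for word. The local primitives $u$ of the resulting form satisfy $\partial_tu>0$. So $(s,u)$ is a chart in which $\mathcal F$ and $\mathcal G$ are the coordinate foliations.

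For the converse, read $Xf\,dt$ as the Stieltjes measure $df$ along leaves. The proof of Lemma 1(b) then applies to any continuous $f$ that vanishes on $\Sigma$ and has uniformly bounded variation along the leaves of each chart. In particular, $(*)$ does not depend on the choice of $dt$. If $\mathcal G$ is topologically transverse to $\mathcal F$, then, up to a global sign, its local primitives are bounded and strictly increasing along leaves. So this version of the lemma applies to the function $f$ in the proof of (1) ⇒ (2), and again gives $b\cdot[\mu]>0$.

## 5. The homeomorphism theorem

We recall the standard definitions. A translation structure on $(S,\Sigma)$ is a pair of transverse measured foliations of the same type, compatible with the orientation of $S$. We write it as a pair of closed forms $(\alpha,\beta)=(dx,dy)$ with continuous local primitives. The marked stratum $\widetilde{\mathcal H}$ consists of the structures of a given type, modulo homeomorphisms isotopic to the identity rel $\Sigma$. Put
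$$\operatorname{hol}(\alpha,\beta)=([\alpha],[\beta])\in H^1(S,\Sigma)^2 .$$

Every $q\in\widetilde{\mathcal H}$ has a triangulation by saddle connections [MS]. For $v$ near $\operatorname{hol}(q)$, gluing the Euclidean triangles whose edge vectors are prescribed by $v$ gives a surface $q_v$. It is marked by any homeomorphism that matches the two triangulations. The maps $v\mapsto q_v$ are local inverses of $\operatorname{hol}$, and they are the charts defining the topology of $\widetilde{\mathcal H}$.

For a topological foliation $\mathcal F$ on $(S,\Sigma)$, define three sets:

* $\widetilde{\mathcal H}(\mathcal F)$ consists of the marked surfaces that have a representative with oriented vertical foliation $\mathcal F$.
* $\mathbb A(\mathcal F)\subset H^1(S,\Sigma)$ consists of the classes of the nonatomic transverse measures on $\mathcal F$ with full support.
* $\mathbb B(\mathcal F)\subset H^1(S,\Sigma)$ consists of the classes $b$ with $b\cdot[\mu]>0$ for every nonzero transverse measure $\mu$.

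This makes explicit two conventions needed for the statement in [MW]: foliations are compared up to isotopy rel $\Sigma$, and the measures defining $\mathbb A(\mathcal F)$ have full support.

**Theorem B** (Minsky–Weiss [MW, Theorem 1.2]). *The map $\operatorname{hol}:\widetilde{\mathcal H}(\mathcal F)\to\mathbb A(\mathcal F)\times\mathbb B(\mathcal F)$ is a homeomorphism.*

For injectivity we replace the cell decompositions of [MW] by an explicit isotopy, in the spirit of Moser's trick [Mo].

**Lemma 2.** *Translation structures $(\alpha,\beta)$ and $(\alpha,\beta')$ with $[\beta]=[\beta']$ define the same marked surface. The same holds with the two coordinates exchanged.*

*Proof.* Write $\beta'=\beta+df$, where $f\in C(S)$ vanishes on $\Sigma$. Let $\varphi$ be the partially defined vertical flow of $(\alpha,\beta)$. For $0\le\lambda\le1$, we set
$$h_\lambda(p)=\varphi_{\lambda f(p)}(p)\quad(p\in M),\qquad h_\lambda|_\Sigma=\mathrm{id}.$$

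To see that this is defined, parametrize a leaf by the flow on its maximal interval $J$, which is $\mathbb R$ for a closed leaf. A finite end of $J$ corresponds to a point of $\Sigma$. The function $t\mapsto t+\lambda f(t)$ is a primitive of $(1-\lambda)\beta+\lambda\beta'$ along the leaf, so it is continuous and strictly increasing. It maps $J$ onto $J$, because $f$ is bounded and tends to $0$ at the finite ends. For a closed leaf it commutes with translation by the period. So $h_\lambda$ is defined and is a bijection of each leaf.

The map $(\lambda,p)\mapsto h_\lambda(p)$ is continuous for $p\in M$ because the flow is. It is continuous for $p\in\Sigma$ because $h_\lambda$ moves each point a flat distance at most $|f|$. Since $S$ is compact, $(h_\lambda)$ is an isotopy rel $\Sigma$ starting at the identity. In flat coordinates, $h_1$ is $(x,y)\mapsto(x,y+f)$ up to a translation. Hence $h_1^*\alpha=\alpha$ and $h_1^*\beta=\beta'$.

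For the second statement, use the horizontal flow. ∎

*Proof of Theorem B.* The map $\operatorname{hol}$ is continuous by the definition of the topology. By §§3–4, $\mathbb B(\mathcal F)$ is exactly the set of classes of transverse measured foliations $\beta$ that are positive along $\mathcal F$. Transversality does not involve the measures, so any such $\beta$ can be paired with any nonatomic measure of full support on $\mathcal F$. Thus the image is $\mathbb A(\mathcal F)\times\mathbb B(\mathcal F)$.

Suppose $(\alpha,\beta)$ and $(\alpha',\beta')$ have vertical foliation $\mathcal F$ and the same periods. Then $(\alpha,\beta')$ is also a translation structure, and Lemma 2 identifies it with each of them. So $\operatorname{hol}$ is injective.

For continuity of the inverse we follow [MW, §4], writing out the comparison map. Fix $q$ with vertical foliation $\mathcal F$, and a triangulation of $q$ by saddle connections. Let $v=(a,b)\in\mathbb A(\mathcal F)\times\mathbb B(\mathcal F)$ be near $\operatorname{hol}(q)$. It suffices to show that $q_v\in\widetilde{\mathcal H}(\mathcal F)$, for then the inverse is locally the continuous map $v\mapsto q_v$.

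Represent $a$ by a nonatomic measure $\alpha'$ of full support on $\mathcal F$. On a triangle $T$ of $q$, a primitive of $\alpha'$ has the form $\kappa(x)$, with $\kappa$ continuous and strictly increasing. Since $[\alpha']=a$, we can translate the corresponding triangle $T_v$ of $q_v$ so that the abscissas of its vertices are the $\kappa$-images of those of $T$. Map the vertical segment of $T$ over $x$ onto the vertical segment of $T_v$ over $\kappa(x)$ by the increasing affine map.

The two triangles have the same orientation, and their vertices have the same horizontal order, including ties. So this is a homeomorphism $T\to T_v$ that takes each edge to the corresponding edge. These maps agree on common edges: on a vertical edge they are affine, and on any other edge they are determined by integrating $\alpha'$ from an endpoint. Together they give a marking of $q_v$ that takes $\mathcal F$ to the vertical foliation, as required. ∎

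## References

[Bo] F. Bonahon, *Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form*, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 233–297.

[CF] A. Calderon and J. Farre, *Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow*, arXiv:2102.13124.

[FKLZ] M. Farber, T. Kappeler, J. Latschev and E. Zehnder, *Smooth Lyapunov 1-forms*, arXiv:math/0304137.

[La] J. Latschev, *Relative structure cycles and the existence of smooth Lyapunov 1-forms for flows*, arXiv:math/0402081.

[MS] H. Masur and J. Smillie, *Hausdorff dimension of sets of nonergodic measured foliations*, Ann. of Math. 134 (1991), 455–543.

[MW] Y. Minsky and B. Weiss, *Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges*, Ann. Sci. Éc. Norm. Supér. (4) 47 (2014), 245–284. Numbering follows arXiv:1102.4719.

[Mo] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.

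[R1] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.

[R2] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

[RS] D. Ruelle and D. Sullivan, *Currents, flows and diffeomorphisms*, Topology 14 (1975), 319–327.

[Sc] S. Schwartzman, *Asymptotic cycles*, Ann. of Math. 66 (1957), 270–284.

[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976), 225–255.

[Th] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.
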